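\documentclass[11pt]{article}
\usepackage{microtype}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{question*}{Open Problem}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\mim{\operatorname{mim}}
\newcommand\own{\operatorname{own}}
\newcommand\pa{\operatorname{par}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\fvs{\textsc{Feedback Vertex Set}}
\newcommand\wis{\textsc{Weighted Independent Set}}

\begin{document}

\title{Feedback Vertex Set on graphs of bounded mim-width\\ by a reduction to Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jaffke, Kwon and Telle [STACS 2018] that (\textsc{Weighted}) \fvs\ is solvable in time $n^{\cO(w)}$ when the input includes a branch decomposition of mim-width $w$. By letting every vertex choose a parent and a depth, we turn the induced forests of the input graph into the independent sets of a graph on $n^3$ vertices. A random $2$-coloring shows that this graph has mim-width at most $16w+1$, so the standard algorithm for \wis\ finishes the job. The algorithm is deterministic, and the proof is self-contained and never examines how a forest crosses a cut.
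\end{abstract}

\section{Introduction}

A set of vertices of a graph is a feedback vertex set if it meets every cycle, or equivalently, if its complement induces a forest. Finding a smallest one is NP-hard~\cite{Kar72}, and so the problem has been studied extensively on restricted graph classes.

Many of these classes have bounded \emph{mim-width}, a parameter due to Vatshelle~\cite{Vat12}. It is small when the graph can be split recursively along cuts that carry no large induced matching. For \textsc{Interval}, \textsc{Permutation} and \textsc{Circular Arc} graphs, among others, a decomposition of constant mim-width can be found in polynomial time~\cite{BV13}. The following theorem therefore handles all of these classes with one algorithm. Our purpose is to give a simpler proof of it.

\begin{theorem}[Jaffke, Kwon and Telle~\cite{JKT18}]\label{thm:main}
\textsc{(Weighted) Feedback Vertex Set} is solvable in time $n^{\cO(w)}$ on $n$-vertex graphs supplied with a branch decomposition of mim-width $w$.
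\end{theorem}

The original proof is a dynamic program indexed by reduced forests, minimal vertex covers and partitions. Bergougnoux and Kant\'e~\cite{BK21} gave a second proof, based on neighbor equivalence and the rank-based approach, which Bergougnoux, Dreier and Jaffke~\cite{BDJ23} developed into a meta-theorem. Another proof is contained in the work of Bergougnoux, Papadopoulos and Telle~\cite{BPT22} on \textsc{Subset Feedback Vertex Set}.

The simplest earlier proof we know is that of Bergougnoux, Korhonen and Razgon~\cite[Section 3.2]{BKR23}, written for the more general one-sided mim-width. They show that the edges of an induced forest that cross a cut can be covered by $4w$ vertices. They record such a cover and a neighborhood in a triple of sets, define when a partial solution on either side is compatible with a triple, and classify partial solutions by how they connect the cover. An exchange argument for equivalent partial solutions then yields small representative sets.

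All of these proofs analyze the way a forest crosses a cut, and all of them track connectivity along the decomposition. We do neither, and instead reduce the problem to \wis.

\begin{theorem}\label{thm:reduction}
From a vertex-weighted $n$-vertex graph $G$ with a branch decomposition of mim-width $w$, one can compute in polynomial time a vertex-weighted graph $H$ on $n^3$ vertices, a branch decomposition of $H$ of mim-width at most $16w+1$, and a map $\pi\colon V(H)\to V(G)$ that sends every maximum-weight independent set of $H$ to the vertex set of a maximum-weight induced forest of $G$.
\end{theorem}

The proof has two ingredients. First, a vertex of $H$ is a vertex of $G$ together with a proposed parent and a proposed depth. Proposals at adjacent vertices of $G$ are in conflict unless one names the other as its parent, one level up. The conflict-free sets of proposals describe exactly the induced forests (Lemma~\ref{lem:forest}). Second, since a proposal names only one parent, a random coloring retains a sixteenth of any induced matching across a cut in such a way that no retained proposal names another. What remains is an induced matching across the corresponding cut of $G$ (Lemma~\ref{lem:cut}). These two lemmas, each proved in a few lines, replace everything that is specific to forests in the earlier proofs. The price is a larger constant in the exponent.

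To our knowledge the reduction is new, but its ingredients have precedents. Parents and depths are the standard local certificate for trees in distributed computing; see Korman, Kutten and Peleg~\cite{KKP10}. Gartland et al.~\cite{GLPPR21} similarly guess positions in a degeneracy ordering within a branching algorithm. Cameron and Hell~\cite{CH06} solve packing problems by finding independent sets in an auxiliary graph that inherits the structure of the input; see also the blob graphs of~\cite{GLPPR21}. Our coloring adapts the folklore proof that a loopless digraph has a directed cut containing at least a quarter of its arcs.

Section~\ref{sec:prelim} fixes notation and includes, with proof, the known algorithm for \wis. Section~\ref{sec:conflict} contains the two lemmas, and Section~\ref{sec:fvs} deduces both theorems. Section~\ref{sec:ext}, which is not needed for them, records two extensions.

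\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a graph $G$ and $A\subseteq V(G)$, we write $\overline{A}=V(G)\setminus A$, and $G[A,\overline{A}]$ is the bipartite graph formed by the edges between $A$ and $\overline{A}$. Vertex weights $\omega$ are arbitrary real numbers, on which the algorithms perform only additions and comparisons, and $\omega(X)=\sum_{v\in X}\omega(v)$.

\subsection{Branch Decompositions and Mim-Width}

An \emph{induced matching} of size $m$ in $G[A,\overline{A}]$ is given by vertices $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in\overline{A}$ such that
\[
  a_jb_k\in E(G)\iff j=k.
\]
Note that this condition forces the $2m$ vertices to be distinct. We write $\mim_G(A)$ for the largest such $m$.

A \emph{branch decomposition} of $G$ is a rooted tree $T$ whose leaves are the vertices of $G$ and whose other nodes have two children each. For a node $t$, let $V_t$ be the set of leaves of the subtree rooted at $t$. The \emph{mim-width} of $T$ is $\max_t \mim_G(V_t)$, and the mim-width of $G$ is the minimum over all $T$. The unrooted subcubic trees used in~\cite{JKT18} are brought into this form, with the same width, by suppressing nodes of degree two and then subdividing an edge to create the root.

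If the width is $0$, then $G$ has no edges and the problems we consider are trivial. In statements of running times, widths are therefore understood to be at least $1$.

\subsection{The Independent Set Lemma}

The next lemma comes from the work of Bui-Xuan, Telle and Vatshelle~\cite{BTV13} and Belmonte and Vatshelle~\cite{BV13}; see also~\cite[Section 3.1]{BKR23}. We include the argument so that our proof of Theorem~\ref{thm:main} relies on no outside result.

\begin{lemma}[Independent Set Lemma]\label{lem:is}
Given a vertex-weighted graph $H$ on $h$ vertices and a branch decomposition of mim-width at most $k$, one can find a maximum-weight independent set in time $h^{\cO(k)}$.
\end{lemma}

\begin{proof}
For a node $t$ and $X\subseteq V_t$, let $N_t(X)$ be the set of vertices outside $V_t$ with a neighbor in $X$. Take a minimal $R\subseteq X$ with $N_t(R)=N_t(X)$. Every vertex of $R$ has a neighbor outside $V_t$ that is adjacent to no other vertex of $R$. This gives an induced matching in $H[V_t,\overline{V_t}]$, so $\abs{R}\le k$. Hence $N_t$ takes at most $(h+1)^k$ values.

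We compute a family $\cT_t$ of independent subsets of $V_t$ for each node $t$. At a leaf, let $\cT_t=\{\emptyset,V_t\}$. At a node $t$ with children $a$ and $b$, list the independent sets of the form $Y_a\cup Y_b$ with $Y_a\in\cT_a$ and $Y_b\in\cT_b$, and keep a heaviest one for each value of $N_t$ that occurs. In total this takes time $h^{\cO(k)}$.

We claim that for every independent $X\subseteq V_t$ there is a $Y\in\cT_t$ with $N_t(Y)=N_t(X)$ and $\omega(Y)\ge\omega(X)$. At the root, this proves the lemma. The claim is clear at a leaf. Otherwise, let $Y_a$ and $Y_b$ be the sets that induction provides for $X_a=X\cap V_a$ and $X_b=X\cap V_b$. There is no edge between $X_a$ and $X_b$. As $N_a(Y_a)=N_a(X_a)$, there is none between $Y_a$ and $X_b$, and as $N_b(Y_b)=N_b(X_b)$, there is none between $Y_a$ and $Y_b$. Thus $Y_a\cup Y_b$ is independent. It has weight at least $\omega(X)$, and
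\[
  N_t(Y_a\cup Y_b)=\bigl(N_a(X_a)\cup N_b(X_b)\bigr)\setminus V_t=N_t(X).
\]
The set kept for this value of $N_t$ is the required $Y$.
\end{proof}

\section{The conflict graph}\label{sec:conflict}

Fix a graph $G$ on $n$ vertices with weights $\omega$. In the following definition, the triple $(v,p,i)$ should be read as ``$v$ is in the forest, with parent $p$, at depth $i$''.

\begin{definition}[Conflict Graph]\label{def:conflict}
A \emph{position} is an element of $V(G)\times\{-1,0,\dots,n-1\}$. A \emph{state} is a triple $x=(v,p,i)$ with $v,p\in V(G)$ and $i\in\{0,\dots,n-1\}$. We call $i$ the \emph{depth} of $x$, and we associate with $x$ a vertex and two positions:
\[
  \pi(x)=v,\qquad \own(x)=(v,i),\qquad \pa(x)=(p,i-1).
\]
A state $x$ \emph{points to} a state $y$ if $\pa(x)=\own(y)$. The \emph{conflict graph} $H$ has the $n^3$ states as its vertices, where $x$ has weight $\omega(\pi(x))$. Distinct states $x$ and $y$ are adjacent exactly when
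\begin{itemize}
\item[(C1)] $\pi(x)=\pi(y)$, or
\item[(C2)] $\pi(x)\pi(y)\in E(G)$ and neither of $x,y$ points to the other.
\end{itemize}
\end{definition}

We first check that $H$ encodes the right problem.

\begin{lemma}\label{lem:forest}
A set $X\subseteq V(G)$ induces a forest if and only if $X=\pi(I)$ for some independent set $I$ of $H$.
\end{lemma}

\begin{proof}
Suppose $G[X]$ is a forest, and root each of its components. For $v\in X$, let $i_v$ be its distance from the root and $p_v$ its parent, with $p_v=v$ if $v$ is a root. Every edge of $G[X]$ joins a child to its parent, so $I=\{(v,p_v,i_v): v\in X\}$ is independent.

Conversely, let $I$ be independent. By (C1), each vertex of $\pi(I)$ has exactly one state in $I$. Suppose $G[\pi(I)]$ has a cycle. Let $x$ be a state of maximum depth on the cycle, and let $y$ and $z$ be the states of the two neighbors of $\pi(x)$ on the cycle. Neither $y$ nor $z$ points to $x$, since neither is deeper than $x$. By (C2), $x$ must then point to both. Thus $\own(y)=\pa(x)=\own(z)$, contradicting $\pi(y)\ne\pi(z)$.
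\end{proof}

Next we compare the cuts of $H$ with those of $G$.

\begin{lemma}\label{lem:cut}
For every $A\subseteq V(G)$, we have $\mim_H(\pi^{-1}(A))\le 16\mim_G(A)$.
\end{lemma}

\begin{proof}
Let $M$ be an induced matching in $H[\pi^{-1}(A),\pi^{-1}(\overline{A})]$. Color each position red or blue, independently and uniformly at random. Call a state $x$ \emph{good} if $\own(x)$ is red and $\pa(x)$ is blue.

Let $xy\in M$. Since $\pi(x)\neq\pi(y)$, this edge satisfies (C2), so neither end points to the other. Also, no state points to itself. Hence $\{\own(x),\own(y)\}$ and $\{\pa(x),\pa(y)\}$ are disjoint, and $x$ and $y$ are both good with probability at least $1/16$. By linearity of expectation, for some coloring there are $m\ge\abs{M}/16$ edges $x_1y_1,\dots,x_my_m$ of $M$ whose ends are all good. We name the ends so that $\pi(x_j)\in A$ and $\pi(y_j)\in\overline{A}$.

A good state cannot point to a good state, as no position is both blue and red. Therefore, for all $j$ and $k$,
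\[
  \pi(x_j)\pi(y_k)\in E(G)\iff x_jy_k\in E(H)\iff j=k.
\]
This is an induced matching of size $m$ in $G[A,\overline{A}]$, so $\abs{M}\le 16m\le 16\mim_G(A)$.
\end{proof}

\section{Feedback Vertex Set on graphs of bounded mim-width}\label{sec:fvs}

It remains to lift the given decomposition to the conflict graph and to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $H$ and $\pi$ from Definition~\ref{def:conflict}. By (C1), $\pi$ is injective on each independent set of $H$ and so preserves its weight. The statement about optimal solutions now follows from Lemma~\ref{lem:forest}.

In the given decomposition of $G$, replace each leaf $v$ by any rooted binary tree whose leaves are the states in the clique $K_v=\pi^{-1}(v)$. The result is a branch decomposition of $H$, and both it and $H$ are computed in polynomial time. An original node $t$ now has leaf set $\pi^{-1}(V_t)$, and $\mim_H(\pi^{-1}(V_t))\le 16w$ by Lemma~\ref{lem:cut}. Any other node has a leaf set $S\subseteq K_v$ for some $v$. An induced matching in $H[S,\overline{S}]$ has at most one edge inside the clique $K_v$, and its other edges form an induced matching in $H[K_v,\overline{K_v}]$. Since $K_v$ is the leaf set of an original node, $\mim_H(S)\le 16w+1$.
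\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction}, and use Lemma~\ref{lem:is} to find a maximum-weight independent set $I$ of $H$ in time $(n^3)^{\cO(16w+1)}=n^{\cO(w)}$. Then $\pi(I)$ induces a forest of maximum weight, so $V(G)\setminus\pi(I)$ is a feedback vertex set of minimum weight. Unit weights give the unweighted problem.
\end{proof}

The coloring of Lemma~\ref{lem:cut} occurs only in the analysis, so the algorithm is deterministic.

\section{Extensions}\label{sec:ext}

In this section we vary first the width parameter and then the problem.

Let $\operatorname{umim}_G(A)$ be the largest size of an induced matching in $G[A,\overline{A}]$ whose ends in $A$ are pairwise nonadjacent in $G$. Define $\operatorname{sim}_G(A)$ by imposing this condition on both sides. Replacing $\mim_G(A)$ in the definition of mim-width by $\min\{\operatorname{umim}_G(A),\operatorname{umim}_G(\overline{A})\}$ gives \emph{one-sided mim-width}~\cite{BKR23}, and replacing it by $\operatorname{sim}_G(A)$ gives \emph{sim-width}~\cite{KKST17}.

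\begin{proposition}\label{prop:sim}
If a decomposition of $G$ has one-sided mim-width (respectively, sim-width) $k\ge1$, then the decomposition of $H$ built in Section~\ref{sec:fvs} has one-sided mim-width (respectively, sim-width) at most $16k$.
\end{proposition}

\begin{proof}
If two good states are nonadjacent in $H$, then their images under $\pi$ are nonadjacent in $G$. So the proof of Lemma~\ref{lem:cut} preserves independence on each side of the matching, and the lemma holds for $\operatorname{umim}$ and $\operatorname{sim}$ as well. For a subset $S$ of a clique $K_v$, we have $\operatorname{sim}_H(S)\le\operatorname{umim}_H(S)\le1$.
\end{proof}

Bergougnoux, Korhonen and Razgon~\cite{BKR23} solve \wis, with nonnegative integer weights, in time $n^{\cO(k)}$ given a decomposition of one-sided mim-width $k$. They also solve it in time $n^{\cO(k\log^2 n)}$ on graphs of sim-width $k$, with no decomposition given. By Lemma~\ref{lem:forest} and Proposition~\ref{prop:sim}, both bounds carry over to \textsc{Weighted Feedback Vertex Set} with such weights. In particular, their theorem on \fvs\ follows from their theorem on independent sets.

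A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Forests are the case $d=1$.

\begin{proposition}\label{prop:degenerate}
For $d\ge1$, a maximum-weight induced $d$-degenerate subgraph of an $n$-vertex graph can be found in time $n^{\cO(d^3w)}$, given a branch decomposition of mim-width $w$.
\end{proposition}

\begin{proof}
Let a state now be $x=(v,P,i)$, where $P$ is a set of at most $d$ positions $(p,j)$ with $j<i$, and say that $x$ points to $y$ if $\own(y)\in P$. Keep the rest of Definition~\ref{def:conflict}, so that $H$ has $n^{\cO(d)}$ vertices. Given an ordering that shows $G[X]$ to be $d$-degenerate, use ranks as depths and let each vertex point to its earlier neighbors. This gives an independent set with image $X$. Conversely, order an independent set $I$ by nondecreasing depth. By (C2), each state points to the states of all its earlier neighbors in $G[\pi(I)]$, so there are at most $d$ of them.

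In the proof of Lemma~\ref{lem:cut}, color each position red with probability $q=1/(d+1)$, and call $x$ good if $\own(x)$ is red and all of $P$ is blue. Both ends of an edge of $M$ are good with probability at least $q^2(1-q)^{2d}\ge e^{-2}(d+1)^{-2}$. The lifted decomposition thus has mim-width $\cO(d^2w)$, and Lemma~\ref{lem:is} applies.
\end{proof}

\section{Conclusion}

We have seen that on graphs of bounded mim-width, \fvs\ needs no dynamic program of its own. Acyclicity can be enforced by pairwise conflicts, and these raise the width by only a constant factor. The tables we obtain have size at most $(n^3+1)^{16w+1}$, compared with $n^{6w}(4w)^{4w}$ in~\cite{BKR23}, so the direct approach keeps the better bound. This suggests the following question.

\begin{question*}
Does Theorem~\ref{thm:reduction} hold with a graph $H$ that has $\cO(n^2)$ vertices and a decomposition of mim-width $\cO(w)$?
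\end{question*}

\begin{thebibliography}{99}

\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theor.\ Comput.\ Sci.}, 511:54--65, 2013.

\bibitem{BDJ23}
B.~Bergougnoux, J.~Dreier and L.~Jaffke.
A logic-based algorithmic meta-theorem for mim-width.
In \emph{Proc.\ SODA}, 2023. arXiv:2202.13335.

\bibitem{BK21}
B.~Bergougnoux and M.~M. Kant\'e.
More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints.
\emph{SIAM J.\ Discrete Math.}, 35, 2021. arXiv:1805.11275.

\bibitem{BKR23}
B.~Bergougnoux, T.~Korhonen and I.~Razgon.
New width parameters for independent set: one-sided-mim-width and neighbor-depth.
In \emph{Proc.\ WG}, 2023. Section numbers refer to arXiv:2302.10643.

\bibitem{BPT22}
B.~Bergougnoux, C.~Papadopoulos and J.~A. Telle.
Node multiway cut and subset feedback vertex set on graphs of bounded mim-width.
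\emph{Algorithmica}, 84, 2022. arXiv:1910.00887.

\bibitem{BTV13}
B.-M. Bui-Xuan, J.~A. Telle and M.~Vatshelle.
Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems.
\emph{Theor.\ Comput.\ Sci.}, 511:66--76, 2013.

\bibitem{CH06}
K.~Cameron and P.~Hell.
Independent packings in structured graphs.
\emph{Math.\ Program.}, 105:201--213, 2006.

\bibitem{GLPPR21}
P.~Gartland, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk and P.~Rz\c{a}\.zewski.
Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time.
In \emph{Proc.\ STOC}, 2021. arXiv:2007.11402.

\bibitem{JKT18}
L.~Jaffke, O.~Kwon and J.~A. Telle.
A unified polynomial-time algorithm for Feedback Vertex Set on graphs of bounded mim-width.
In \emph{Proc.\ STACS}, LIPIcs 96, 42:1--42:14, 2018. arXiv:1710.07148.

\bibitem{KKST17}
D.~Y. Kang, O.~Kwon, T.~J.~F. Str{\o}mme and J.~A. Telle.
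A width parameter useful for chordal and co-comparability graphs.
\emph{Theor.\ Comput.\ Sci.}, 704:1--17, 2017. arXiv:1606.08087.

\bibitem{Kar72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, 85--103. Plenum, 1972.

\bibitem{KKP10}
A.~Korman, S.~Kutten and D.~Peleg.
Proof labeling schemes.
\emph{Distrib.\ Comput.}, 22:215--233, 2010.

\bibitem{Vat12}
M.~Vatshelle.
\emph{New Width Parameters of Graphs}.
PhD thesis, University of Bergen, 2012.

\end{thebibliography}

\end{document}
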